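\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs,hyperref}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\jk}{\langle k\rangle}

\begin{document}
\title{Exact decay rates for the wave equation in FLRW spacetimes with general scale factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast linear waves decay in expanding Friedmann-Lema\^\i tre-Robertson-Walker (FLRW) models whose scale factor has no prescribed form. For flat spatial sections and Sobolev data we exhibit an explicit functional of the expansion history that bounds the worst-case size of the time derivative from below in every model, and gives the exact rate in every accelerating or decelerating model. For localized data in $3+1$ dimensions we find the exact rates in all uniformly decelerating flat models; in particular, waves decay as $1/t$ whenever the pressure is nonnegative. For open models we prove the rates conjectured by Nat\'ario and Rossetti, and extend them to variable equations of state.
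\end{abstract}

\tableofcontents

\section{Introduction and main results}

We are concerned with the Cauchy problem
\begin{equation}\label{cauchy}
\Box_g\phi=0\,,\qquad \phi(t_0,x)=\phi_0(x)\,,\qquad \partial_t\phi(t_0,x)=\phi_1(x)
\end{equation}
in an expanding FLRW model with scale factor $a(t)$. Costa, Nat\'ario and Oliveira \cite{CNO} considered flat sections $\bbR^n$ and data in $H^s\times H^{s-1}$ with $s>\frac n2+2$. They showed that if $\int^{\infty}a^{-\varepsilon}dt<+\infty$ then
\begin{equation}\label{CNO}
\|\partial_t\phi(t,\cdot)\|_{L^\infty}\lesssim a(t)^{-2+\varepsilon+\delta}
\end{equation}
for every $\delta>0$. This is close to optimal for accelerated power laws, but for decelerated expansion it is weaker than the bound $a^{-1}$ coming from the energy. Our goal is to replace \eqref{CNO} by matching upper and lower bounds, valid for general scale factors on both sides of this divide.

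The following picture indicates what to look for. A Fourier mode that oscillates quickly is redshifted, and its time derivative decays as $a^{-\frac{n+1}2}$; this is the rate suggested in \cite{CNO} for decelerated power laws. A long mode, however, stays frozen for some time, and misses the redshift accumulated until it is released. The decay rate should therefore be a sum over release times, and should depend on the whole history of the expansion.

Several refinements of \eqref{CNO} are known. Nat\'ario and Sasane \cite{NS}, following an idea of Gir\~ao, removed the loss for de Sitter and for accelerated power laws. They did the same for the Reissner-Nordstr\"om-de Sitter theorem of \cite{CNO}, which we do not revisit. Costa, Franzen and Oliver \cite{CFO} obtained the upper bound $a^{-n}\int^t a^{n-2}$ whenever $1/a$ is integrable. In the decelerated regime the sharp results concern special scale factors. Dust was treated by Klainerman and Sarnak \cite{KS} and by Abbasi and Craig \cite{AC}, and $a=t^p$ by Nat\'ario and Rossetti \cite{NR}, using Wirth's Bessel function representation \cite{W04}. Haghshenas \cite{Hag} developed a vector field approach for $a=t^p$, and Rossetti and Va\~n\'o-Vi\~nuales \cite{RV} computed rates numerically for flat and open models. In conformal time, \eqref{cauchy} is a wave equation with time-dependent damping. The standard theory of such equations \cite{W06,W07} treats weak and strong damping separately, under bounds on derivatives of the coefficient; rough coefficients lying between two multiples of a power are studied in \cite{VdL,GG}. Closest in form to our first result are the two-sided $L^2$ estimates of Aslan and Chen \cite{AsC} for propagation speeds obeying symbol estimates.

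Throughout, $t_0>0$, and $a$ is smooth and positive on $[t_0,+\infty)$ with $\dot a\geq0$. We regard functions of $t$ also as functions of the conformal time $\tau=\int_{t_0}^t dt/a$, and a prime denotes $\partial_\tau$. We write $f\asymp g$ if $f\lesssim g\lesssim f$. Implicit constants never depend on time or frequency, but may depend on the model, and on the data when no norm of the data is displayed.

For flat sections we rescale $x$ so that $a(t_0)=1$, and define
\begin{equation}
m=a^{n-1}\,,\quad L=\frac1m\left(1+\int_0^\tau m\,d\sigma\right),\quad S=1+\int_0^\tau\frac{d\sigma}m\,,\quad R^2=1+\int_0^\tau L\,d\sigma\,.
\end{equation}
We also set $L_*(\tau)=\max_{[0,\tau]}L$ and $W=mS^2$. The measure $dW$ is $W'd\sigma$ plus a unit mass at $\sigma=0$, so that $[0,\tau]$ has measure $W(\tau)$. Our first result is the following.

\begin{mainthm}\label{thm1}
Consider the metric $g=-dt^2+a^2(t)\delta_{ij}dx^idx^j$ on $[t_0,+\infty)\times\bbR^n$, with $n\geq2$, and fix $s>\frac n2+2$. Let $N(t)$ be the supremum of $\|\partial_t\phi(t,\cdot)\|_{L^\infty}$ over the solutions of \eqref{cauchy} with $\|\phi_0\|^2_{H^s}+\|\phi_1\|^2_{H^{s-1}}\leq1$, and let
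\begin{equation}\label{Gamma}
\Gamma(t)^2=\frac{L(\tau)^2}{a(t)^{n+1}}\int_{[0,\tau]}\frac{dW(\sigma)}{R(\sigma)^{n+2}\,\big(L_*(\tau)+R(\sigma)\big)^2}\,.
\end{equation}
Then $N(t)\gtrsim\Gamma(t)$ for all $t\geq t_0$. Moreover,
\begin{equation}
N(t)\asymp\Gamma(t)
\end{equation}
under any one of the following conditions:
\begin{enumerate}[(i)]
\item $R$ is bounded, as happens when $\int_{t_0}^\infty dt/a<+\infty$;
\item $\liminf_{t\to+\infty}\dot a>0$;
\item $\ddot a\leq0$ for $t\geq t_0$.
\end{enumerate}
In cases (i) and (ii) we have $\Gamma\asymp a^{-1}L\,R^{-2-\frac n2}$.
\end{mainthm}

\begin{Remark}
Changing $t_0$ changes $N$ by a bounded factor. The theorem therefore gives the exact rate in every model where $\ddot a$ is eventually of one sign, with no bound on the size of $\ddot a$ or of higher derivatives. Case (i) contains all the models for which \eqref{CNO} improves on $a^{-1}$, since this requires $\varepsilon<1$. There $\Gamma\asymp a^{-n}(1+\int_{t_0}^ta^{n-2}dt)$, so the upper bound of \cite{NS,CFO} is optimal for each individual scale factor. Some hypothesis is needed for the upper bound: in Appendix~\ref{app} we construct a model with $a\asymp t$ in which $N/\Gamma$ is unbounded.
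\end{Remark}

\begin{Remark}
For $a\propto t^p$, and with $p_*=\frac{n+2}{2n+1}$, evaluating \eqref{Gamma} for large $t$ gives
\begin{equation}
N(t)\asymp
\begin{cases}
t^{-\frac{n+1}2p} & 0\leq p<p_*\,,\\
t^{-\frac{n+1}2p}(\log t)^{\frac12} & p=p_*\,,\\
t^{-p-\frac{n+2}2(1-p)} & p_*<p<1\,,\\
t^{-1}(\log t)^{-1-\frac n4} & p=1\,,\\
t^{1-2p} & p>1\,.
\end{cases}
\end{equation}
Thus, on $\bbR^n$, the rate $a^{-\frac{n+1}2}$ suggested in \cite{CNO} for $p<1$ holds precisely when $p<p_*$. No decelerating model beats this rate, because $L\asymp L_*$ in case (iii).
\end{Remark}

Localized waves also disperse. In the physical dimension we can determine the combined effect of dispersion and expansion.

\begin{mainthm}\label{thm2}
Consider a flat model with $n=3$ such that $\ddot a\leq0$ and $\tau\dot a$ is bounded, and define
\begin{equation}
\Lambda_j(\tau)=\max_{0\leq\sigma\leq\tau}\frac{a(\sigma)S(\sigma)}{(1+\sigma)^j}\qquad(j=2,3)\,.
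\end{equation}
For smooth compactly supported data and all $t\geq t_0$,
\begin{equation}\label{disp}
\|\phi(t,\cdot)\|_{L^\infty}\lesssim\frac{\Lambda_2(\tau)}{t}\,\|(\phi_0,\phi_1)\|_{W^{8,1}}\,,\qquad
\|\partial_t\phi(t,\cdot)\|_{L^\infty}\lesssim\frac{\Lambda_3(\tau)}{t\,a(t)}\,\|(\phi_0,\phi_1)\|_{W^{8,1}}\,.
\end{equation}
If $\phi_0\geq0$, $\phi_1\geq0$ and $\phi_1\not\equiv0$, then, for all large $t$,
\begin{equation}
\|\phi(t,\cdot)\|_{L^\infty}\asymp\frac{\Lambda_2(\tau)}{t}\,,\qquad\|\partial_t\phi(t,\cdot)\|_{L^\infty}\asymp\frac{\Lambda_3(\tau)}{t\,a(t)}\,.
\end{equation}
\end{mainthm}

\begin{Remark}
Suppose that the model solves the Friedmann equations with total density $\rho>0$ and pressure $P=w(t)\rho$. Then $(1/\dot a)'=\frac12(1+3w)$, so the hypotheses hold whenever $w\geq w_0>-\frac13$, however $w$ varies. If $w\geq0$, this identity gives $a(\tau)/a(\sigma)\lesssim\left(\frac{1+\tau}{1+\sigma}\right)^2$ for $\sigma\leq\tau$, and hence $aS\lesssim(1+\tau)^2$. For \emph{any} matter with nonnegative pressure, the exact rates are therefore
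\begin{equation}
\|\phi\|_{L^\infty}\asymp t^{-1}\,,\qquad\|\partial_t\phi\|_{L^\infty}\asymp(ta)^{-1}\,,
\end{equation}
while Theorem~\ref{thm1} gives $N\asymp a^{-2}$. For $a\propto t^p$ with $p<1$ we recover the rate $t^{-\min(1,3-3p)}$ of \cite{NR} for $\phi$, and the rate $t^{-\min(1+p,4-3p)}$ observed in \cite{RV} for $\partial_t\phi$.
\end{Remark}

Our last result concerns open models, where the rate is set by the matter density at the much earlier time $\sqrt t$.

\begin{mainthm}\label{thm3}
Consider the metric $g=-dt^2+a^2(t)g_{\bbH^3}$, where $\bbH^3$ has curvature $-1$. Assume the Friedmann equations (in units where $8\pi G=3$)
\begin{equation}\label{friedmann}
\dot a^2=1+\rho a^2\,,\qquad\ddot a=-\tfrac12(1+3w)\rho a\,,
\end{equation}
with $\rho>0$ and $-\frac13<w_0\leq w(t)\leq w_1<+\infty$. For smooth compactly supported data and all large $t$,
\begin{equation}\label{open}
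\|\phi(t,\cdot)\|_{L^\infty}+t\,\|\partial_t\phi(t,\cdot)\|_{L^\infty}\lesssim\frac1{t^2}\max_{[t_0,\sqrt t\,]}\rho a^4\,.
\end{equation}
If $\phi_0=0$, $\phi_1\geq0$ and $\phi_1\not\equiv0$, then, for all large $t$,
\begin{equation}\label{opensharp}
\|\phi(t,\cdot)\|_{L^\infty}\asymp
\begin{cases}
\rho\big(\sqrt t\,\big) & \text{if } w_1<\frac13\,,\\
t^{-2} & \text{if } w_0\geq\frac13\,.
\end{cases}
\end{equation}
\end{mainthm}

\begin{Remark}
For constant $w>-\frac13$ the exact rate is $t^{-\beta}$, with $\beta=\min\left(2,\frac32(1+w)\right)$. The bound $t^{-1-\beta}$ for $\partial_t\phi$ cannot be improved either, since $\phi=-\int_t^\infty\partial_t\phi\,dt$. For compactly supported data this proves the rates of \cite[Conjecture~6.3]{NR} for $w\geq0$, previously established for dust and radiation. The conjecture also predicts decay slower than $t^{-\frac32(1+w)}$ when $-\frac13<w<0$; for these data, that prediction is false.
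\end{Remark}

\section{Sobolev data: Proof of Theorem~\ref{thm1}}\label{sec2}

We first control the modes before they start to oscillate. The lower bound is then obtained by averaging over frequencies, and the upper bound from two modified energies.

\subsection{Mode equation}

Let $b=m'/m=(n-1)\dot a\geq0$. The wave equation reads $(m\phi')'=m\Delta\phi$, and so a Fourier mode with $|\xi|=k$ satisfies
\begin{equation}\label{mode}
(mu')'+k^2mu=0\quad\Leftrightarrow\quad u''+bu'+k^2u=0\,.
\end{equation}
For real $u$ and $k$, the energy $e=u'^2+k^2u^2$ obeys $e'=-2bu'^2\leq0$. Let $u_0$ and $u_1$ be the solutions with $(u,u')(0)=(1,0)$ and $(1,1)$, respectively, and write $\jk=\sqrt{1+k^2}$. Since $\partial_t\phi=\phi'/a$, the Cauchy-Schwarz inequality and its case of equality give
\begin{equation}\label{Nformula}
a^2N^2=c_n\int_0^\infty\left(\jk^{-2}u_0'^2+(u_1'-u_0')^2\right)\jk^{2-2s}k^{n-1}dk\,.
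\end{equation}
We call a real solution of \eqref{mode} \emph{normalized} if $\jk|u(0)|+|u'(0)|\leq1$. Both $u_0/\jk$ and $u_1-u_0$ are normalized.

We have $L(0)=1$ and $L'=1-bL\leq1$. Together with the monotonicity of $m$ and $mL$, this yields
\begin{equation}\label{elementary}
1\leq L_*\leq2R\,,\qquad L\leq1+\tau\leq mS\,,\qquad S\leq R^2\leq mLS\,.
\end{equation}
Replacing $R(\sigma)$ by $R(\tau)$ in \eqref{Gamma}, we find
\begin{equation}\label{Gammalow}
a\Gamma\gtrsim LS\,R^{-2-\frac n2}\,.
\end{equation}
The quantity $\int L\,d\tau$ is familiar from Smith's stability criterion for damped oscillators \cite{Smith}.

\subsection{Low frequencies}

Assume that $0<kL_*(\tau)\leq\frac12$. Write $u_j=fz$, where $f=1$ if $j=0$ and $f=S$ if $j=1$, and put $\mu=mf^2$. Since $(mf')'=0$, we have $(\mu z')'=-k^2\mu z$, with $z(0)=1$ and $z'(0)=0$. Therefore $\gamma=-z'/z$ satisfies
\begin{equation}
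\gamma=\frac1\mu\int_0^\tau\mu\,(k^2+\gamma^2)\,d\sigma\,.
\end{equation}
As long as $\gamma\leq k$, the monotonicity of $f$ gives $\gamma<2k^2L\leq k$. By continuity, $z>0$ and $0\leq\gamma\leq2k^2L$ on the whole interval $[0,\tau]$.

For a lower bound on $\gamma$, note that $f$ is concave, so that $f\geq\frac12f(\tau)$ on $[\frac\tau2,\tau]$. This interval carries at least half of $\int_0^\tau m$. Hence $\gamma\geq\frac{k^2}{8m}\int_0^\tau m$, which is at least $\frac1{16}k^2L$ when $\tau\geq1$. Since $R^2\leq3$ for $\tau\leq1$, integration gives
\begin{equation}
\exp(-2k^2R^2)\leq z\leq2\exp(-k^2R^2/16)\,.
\end{equation}
In particular,
\begin{equation}\label{lowlower}
u_1\geq S\exp(-2k^2R^2)\,.
\end{equation}
Using $u_j'=(f'-f\gamma)z$, we also see that every normalized solution satisfies
\begin{equation}\label{lowupper}
|u|\lesssim S\exp(-k^2R^2/16)\,,\qquad|u'|\lesssim\left(m^{-1}+k^2LS\right)\exp(-k^2R^2/16)\,.
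\end{equation}

\subsection{Averaging over frequencies}

For a general scale factor we have no description of the individual oscillating modes. Instead, we show that most frequencies in each dyadic interval cannot decay too fast. The tools come from the spectral theory of Sturm-Liouville operators; in particular, \eqref{carmona} below is a variant of Carmona's formula \cite{Carmona}.

For $y>0$ let $d\omega_y=\frac{y\,dk}{\pi(k^2+y^2)}$. Recall that if $F\geq0$ is harmonic in the upper half-plane and extends continuously to $\bbR$ outside a discrete set, then
\begin{equation}\label{poisson}
\int_\bbR F\,d\omega_y\leq F(iy)\,.
\end{equation}
For complex $k\neq0$, any solution of \eqref{mode} satisfies
\begin{equation}\label{flux}
\left[\im\left(-\frac{m\bar uu'}k\right)\right]'=m\left(\frac{|u'|^2}{|k|^2}+|u|^2\right)\im k\,.
\end{equation}
Take $u=u_1$, which is entire in $k$. If $\im k>0$, the quantity in square brackets is initially positive, and so it remains positive. Thus $u\neq0$, and
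\begin{equation}
h(\tau,k)=-\frac{u'}{ku}
\end{equation}
maps the upper half-plane into itself.

Fix $0<y\leq1$ and $\tau$, and let $\kappa=\min(y,1/L_*(\tau))$. We have $h(\cdot,iy)=i\ell$, where
\begin{equation}
\ell'=y(1-\ell^2)-b\ell\,,\qquad\ell(0)=1/y\,.
\end{equation}
On $[0,\tau]$ the function $\frac12\kappa L$ is at most $\frac12$, and so it is a subsolution of this problem. Hence $\ell(\tau)\geq\frac12\kappa L(\tau)$. Given $\delta>0$, apply \eqref{poisson} to
\begin{equation}
F(k)=\re\frac{\delta\ell(\tau)}{\delta\ell(\tau)-ih(\tau,k)}\,.
\end{equation}
We have $F(iy)\leq\delta$, while $F\geq\frac12$ at the real points where $|h|\leq\delta\ell$. Therefore
\begin{equation}\label{phase}
\omega_y\left\{k\in\bbR:|h(\tau,k)|\leq\tfrac12\delta\kappa L(\tau)\right\}\leq2\delta\,.
\end{equation}

Next we claim that, for $0\leq\sigma\leq\tau$,
\begin{equation}\label{carmona}
\int_\bbR\frac{k^2m(\sigma)u(\sigma,k)^2}{m(\tau)e(\tau,k)}\,d\omega_y\leq1\,.
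\end{equation}
Let $v$ solve \eqref{mode} with $v(\tau)=1$ and $v'(\tau)=ik$. Integrating \eqref{flux} backwards shows that $H(k)=v'(\sigma)/(kv(\sigma))$ maps the upper half-plane into itself. The same is then true of
\begin{equation}
G(k)=-\frac1{h(\sigma,k)+H(k)}\,.
\end{equation}
For $k=iy$ we have $v>0>v'$ on $[0,\tau]$, and so
\begin{equation}
(v'+yv)'=y(v'+yv)-bv'\geq y(v'+yv)\,.
\end{equation}
Since $v'+yv$ vanishes at $\tau$, it is nonpositive at $\sigma$. This means that $\im H(iy)\geq1$, whence $\im G(iy)\leq1$.

For real $k\neq0$, both $m\im(\bar vv')$ and $m(uv'-u'v)$ are constant in time. Outside a discrete set this gives
\begin{equation}
\im H=\frac{m(\tau)}{m(\sigma)|v(\sigma)|^2}\,,\qquad|h+H|^2=\frac{m(\tau)^2e(\tau)}{m(\sigma)^2k^2u(\sigma)^2|v(\sigma)|^2}\,.
\end{equation}
Thus $\im G=\im H/|h+H|^2$ is the integrand in \eqref{carmona}, and the claim follows from \eqref{poisson}.

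\subsection{Lower bound}

Let $\sigma\leq\tau$ and $yR(\sigma)\leq\frac14$. The interval $[\frac y2,y]$ has $\omega_y$-measure greater than $\frac1{10}$. Remove from it the set in \eqref{phase} with $\delta=\frac1{80}$, and the set where the integrand in \eqref{carmona} exceeds $40$. What remains has $\omega_y$-measure at least $\frac1{20}$, and so Lebesgue measure at least $\frac{\pi y}{20}$. On this set,
\begin{equation}
u_1'(\tau)^2=e(\tau)\frac{h(\tau)^2}{1+h(\tau)^2}\gtrsim\frac{y^2m(\sigma)u_1(\sigma)^2}{m(\tau)}\,\kappa^2L(\tau)^2\,.
\end{equation}
By \eqref{elementary} we may use \eqref{lowlower} at time $\sigma$, which gives $u_1(\sigma)\gtrsim S(\sigma)$. Consequently,
\begin{equation}\label{dyadic}
\int_{y/2}^yu_1'(\tau)^2k^{n-1}dk\gtrsim\frac{L(\tau)^2}{m(\tau)}\,y^{n+2}\min\left(y,\frac1{L_*(\tau)}\right)^2W(\sigma)\,.
\end{equation}
For $j=0,1,2,\ldots$, take $y=2^{-j-2}$, and let $\sigma$ be the last time in $[0,\tau]$ at which $R\leq2^j$. Then $W(\sigma)$ is the $dW$-measure of $\{R\leq2^j\}\cap[0,\tau]$. Sum \eqref{dyadic} over $j$, keeping at each point of $[0,\tau]$ only the least $j$ with $R\leq2^j$; for this $j$ we have $y\asymp1/R$. The resulting right-hand side is comparable to $a^2\Gamma^2$. The left-hand side is $\lesssim a^2N^2$ by \eqref{Nformula}, and so $N\gtrsim\Gamma$.

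\subsection{Modified energies}

Suppose first that $0<\kappa\leq k$, and that $b\geq\kappa$ and $\kappa L\leq1$ on $[\sigma_1,\sigma_2]$. For a real solution $u$, set $\eta=\kappa^2/4$ and
\begin{equation}
\mathcal E=e-\tfrac12\eta u^2+\eta Luu'+\tfrac12\eta^2L^2u^2\,.
\end{equation}
Since $\eta\leq k^2/4$ and $\eta L\leq k/4$, we have $\frac34e\leq\mathcal E\leq\frac54e$. Using $L'=1-bL$ we compute
\begin{equation}
\mathcal E'=-bu'^2-b(u'+\eta Lu)^2+\eta L\left(u'^2-k^2u^2+\eta u^2+\eta Luu'\right).
\end{equation}
As $b\geq4\eta L$, it follows that $\mathcal E'\leq-\frac58\eta Le\leq-\frac12\eta L\mathcal E$. Therefore
\begin{equation}\label{overdamped}
e(\sigma_2)\leq2e(\sigma_1)\exp\left(-\tfrac18\kappa^2\left[R(\sigma_2)^2-R(\sigma_1)^2\right]\right).
\end{equation}

Suppose now that $b$ is nonincreasing and $b\leq k$ on $[\sigma_2,\tau]$. The classical adiabatic energy $Q=m(e+buu')$ lies between $\frac12me$ and $\frac32me$, and satisfies $Q'=mb'uu'\leq|b'|Q/k$. The total variation of $b$ on this interval is at most $k$, and so
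\begin{equation}\label{adiabatic}
m(\tau)e(\tau)\leq9\,m(\sigma_2)e(\sigma_2)\,.
\end{equation}

\subsection{Upper bound in cases (i) and (ii)}

From now on $u$ is normalized, so that $e(0)\leq1$. In any model, \eqref{lowupper} shows that the frequencies $k\leq1/(2L_*)$ contribute to \eqref{Nformula} at most a constant times
\begin{equation}\label{lowpart}
m^{-2}R^{-n}+L^2S^2R^{-n-4}\lesssim L^2S^2R^{-n-4}\lesssim a^2\Gamma^2\,,
\end{equation}
where we used \eqref{elementary} and \eqref{Gammalow}.

In cases (i) and (ii) the functions $L$ and $S$ are bounded. In case (i) this follows from \eqref{elementary}, and in case (ii) from the positive lower bound on $b$ at late times. The remaining frequencies thus satisfy $k\geq\kappa$ for a fixed $\kappa>0$. We choose it so small that $\kappa L\leq1$ and, in case (ii), $b\geq\kappa$ at late times. With $c=\kappa^2/16$ we then have
\begin{equation}
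e\lesssim\exp(-2cR^2)\,.
\end{equation}
This is trivial in case (i), and follows from \eqref{overdamped} in case (ii). Now
\begin{equation}
\left[mL\exp(-cR^2)\right]'=m(1-cL^2)\exp(-cR^2)\geq\tfrac12m\exp(-cR^2)\,,
\end{equation}
and so integrating \eqref{mode} gives
\begin{equation}
m|u'|\lesssim1+k\int_0^\tau m\exp(-cR^2)\,d\sigma\lesssim\jk\,mL\exp(-cR^2)\,.
\end{equation}
Because $s>\frac n2+2$, these frequencies contribute $O(L^2\exp(-2cR^2))$ to \eqref{Nformula}. Hence $aN\lesssim LR^{-2-\frac n2}\lesssim a\Gamma$. By the lower bound, all three quantities are comparable.

\subsection{Upper bound in case (iii)}\label{concave}

Here $b$ is nonincreasing. Let $B=\max(1,b(0))$. Then
\begin{equation}
bmL\leq b(0)+\int_0^\tau bm\,d\sigma=b(0)+m-1\leq Bm\,,
\end{equation}
that is, $bL\leq B$. From $L'\geq1-BL$ we get $L\geq1/B$. Moreover,
\begin{equation}
L-\frac1m=\int_0^\tau\exp\left(-\int_{\tau-r}^\tau b\,d\sigma\right)dr
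\end{equation}
is nondecreasing. Therefore $L_*\leq1+L\lesssim L$.

Fix $k>1/(2L_*(\tau))$, and let $\sigma_1\in[0,\tau]$ be the first time at which $kL\geq\frac12$. We have
\begin{equation}
e(\sigma_1)\lesssim\min(k,1)^2S(\sigma_1)^2\exp\left(-\tfrac18k^2\left[R(\sigma_1)^2-1\right]\right).
\end{equation}
Indeed, if $k\geq\frac12$ then $\sigma_1=0$. Otherwise $L(\sigma_1)=\frac1{2k}$, and we use \eqref{lowupper} together with $m^{-1}\leq S/L$.

Let $\sigma_2$ be the first time in $[\sigma_1,\tau]$ at which $b\leq k$, or $\sigma_2=\tau$ if there is none. If $\sigma_1<\sigma_2$, then \eqref{overdamped} applies on $[\sigma_1,\sigma_2]$ with $\kappa=k/B$. If $\sigma_2<\tau$, then \eqref{adiabatic} applies on $[\sigma_2,\tau]$. With $c=1/(8B^2)$ we conclude that
\begin{align}
m(\tau)e(\tau)&\lesssim\min(k,1)^2\,W(\sigma_2)\exp\left(-ck^2\left[R(\sigma_2)^2-1\right]\right)\label{highmode}\\
&\leq\min(k,1)^2\int_{[0,\tau]}\exp\left(-ck^2\left[R(\sigma)^2-1\right]\right)dW(\sigma)\,.\nonumber
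\end{align}
In this range of frequencies $L(\tau)\min(k,1/L_*(\tau))\gtrsim1$, so we may multiply the right-hand side by the square of this factor. For any numbers $R,L_*\geq1$,
\begin{equation}
\int_0^\infty\min\left(k,\frac1{L_*}\right)^2\min(k,1)^2\exp\left(-ck^2[R^2-1]\right)\frac{k^{n-1}dk}{\jk^{2s-2}}\lesssim\frac1{R^{n+2}(L_*+R)^2}\,,
\end{equation}
as one sees by treating $R\leq2$ and $R\geq2$ separately. Thus the frequencies $k>1/(2L_*)$ contribute $O(a^2\Gamma^2)$ to \eqref{Nformula}. Together with \eqref{lowpart}, this completes the proof. \qed

\section{Localized data: Proof of Theorem~\ref{thm2}}

We reduce the problem to one space dimension, where Section~\ref{sec2} supplies a rough bound. We then improve this bound in physical space, gaining one power of the retarded time for each derivative.

\subsection{Mode estimates}

Now $m=a^2$ and $b=2\dot a\lesssim(1+\tau)^{-1}$. It follows that $a(2\tau+2)\lesssim a(\tau)$, and so $t\asymp a(1+\tau)$. Since $S$ is concave, $aS$ and $\Lambda_j$ have the same doubling property. From $L'=1-bL$ we also obtain $L\asymp1+\tau$.

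We claim that normalized solutions satisfy, for $j=2,3$,
\begin{equation}\label{modebound}
a\,|\partial_\tau^{j-2}u|\lesssim
\begin{cases}
\Lambda_j(\tau)\min(1+\tau,1/k)^2 & \text{if } k\leq1\,,\\
1 & \text{if } k\geq1\,.
\end{cases}
\end{equation}
If $kL_*\leq\frac12$, then \eqref{lowupper} and \eqref{elementary} give $|u|\lesssim S$ and $|u'|\lesssim S/(1+\tau)$, which suffices. Otherwise, the time $\sigma_2$ of Section~\ref{concave} satisfies $\sigma_2\lesssim1/k$. For $k\leq1$, estimate \eqref{highmode} then yields
\begin{equation}
a\sqrt e\lesssim k\,a(\sigma_2)S(\sigma_2)\lesssim\Lambda_j(\tau)k^{1-j}\,,
\end{equation}
while for $k\geq1$ it yields $a\sqrt e\lesssim1$. This proves \eqref{modebound}.

\subsection{Reduction to one dimension}

The operator $\Delta^4$ on $\bbR^3$ has a multiple of $|x|^5$ as a fundamental solution. Cutting it off, we can write the Dirac mass as $\chi_0+\Delta^4\chi_1$, where $\chi_0,\chi_1\in C^4$ are radial and supported in the unit ball. By translation invariance and Young's inequality, it is enough to prove \eqref{disp} for the four radial solutions with data $(\chi_i,0)$ and $(0,\chi_i)$.

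For such a solution let
\begin{equation}
\Phi(\tau,r)=\int_{\bbR^2}\phi(\tau,r,x^2,x^3)\,dx^2dx^3\,,\qquad\text{so that}\qquad\phi=-\frac{\partial_r\Phi}{2\pi r}\,.
\end{equation}
The function $\Phi$ is even in $r$, vanishes for $|r|>\tau+1$, and solves $(a^2\Phi')'=a^2\partial_r^2\Phi$. A direct calculation shows that $Y_2=a\Phi$ and $Y_3=a\Phi'$ satisfy
\begin{equation}\label{1D}
Y_j''-\partial_r^2Y_j=V_jY_j\,,\qquad V_2=\tfrac14b^2+\tfrac12b'\,,\qquad V_3=\tfrac14b^2-\tfrac12b'\,.
\end{equation}
Since $b$ is monotone,
\begin{equation}\label{Vtail}
\int_\tau^\infty|V_j|\,d\sigma\lesssim\frac1{1+\tau}\,,\qquad\text{and hence}\qquad\int_0^\tau(1+\sigma)^2|V_j|\,d\sigma\lesssim1+\tau\,.
\end{equation}
The Fourier transforms of the data of $\Phi$ are $O(\jk^{-4})$. By \eqref{modebound} and Fourier inversion,
\begin{equation}\label{rough}
|Y_j|\lesssim1+\Lambda_j(\tau)\int_0^1\min(1+\tau,1/k)^2dk\lesssim(1+\tau)\Lambda_j(\tau)\,.
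\end{equation}

\subsection{Gain in retarded time}

We drop the index $j$. D'Alembert's formula for \eqref{1D} is
\begin{equation}\label{dalembert}
Y(\tau,r)=Y_{\rm free}(\tau,r)+\frac12\int_0^\tau V(\sigma)\int_{r-\tau+\sigma}^{r+\tau-\sigma}Y(\sigma,\zeta)\,d\zeta\,d\sigma\,.
\end{equation}
Let $d(\tau,r)=\tau-|r|+2$, so that $d\geq1$ on the support of $Y$. The free solution and its first two $r$-derivatives are bounded, and these derivatives vanish for $d>3$.

Fix $D\geq1$. The region $\{d\leq D\}$ contains the past of each of its points. At time $\sigma$ it meets the support of $Y$ in a set of length at most $2\min(D,1+\sigma)$. If $X(\tau)$ denotes the supremum of $|Y|$ on this region up to time $\tau$, then
\begin{equation}
X(\tau)\lesssim1+\int_0^\tau\min(D,1+\sigma)\,|V|X\,d\sigma\,.
\end{equation}
By \eqref{rough} and \eqref{Vtail}, the part of the integral with $\sigma\leq D$ is $O(D\Lambda(D))$. Since $D\int_D^\infty|V|\lesssim1$, Gr\"onwall's inequality gives $X\lesssim D\Lambda(D)$. In other words,
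\begin{equation}
|Y|\lesssim d\,\Lambda(d)\,.
\end{equation}

Differentiating \eqref{dalembert} we obtain
\begin{equation}\label{dalembert2}
\partial_rY=\partial_rY_{\rm free}+\frac12\int_0^\tau V(\sigma)\left[Y(\sigma,r+\tau-\sigma)-Y(\sigma,r-\tau+\sigma)\right]d\sigma\,.
\end{equation}
Both points in the integrand lie in the past of $(\tau,r)$, and both are outside the support of $Y$ unless $\sigma\geq\frac12(d-3)$. Thus \eqref{Vtail} gives $|\partial_rY|\lesssim\Lambda(d)$. Differentiating \eqref{dalembert2} once more and repeating the argument gives $|\partial_r^2Y|\lesssim\Lambda(d)/d$.

For $r\geq\frac12(1+\tau)$ we use the first of these bounds. For smaller $r$ we integrate the second from $r=0$, where $\partial_rY$ vanishes. In either case,
\begin{equation}
\left|\frac{\partial_rY_j}r\right|\lesssim\frac{\Lambda_j(\tau)}{1+\tau}\,.
\end{equation}
Since $\phi=-\partial_rY_2/(2\pi ar)$ and $\partial_t\phi=-\partial_rY_3/(2\pi a^2r)$, this proves \eqref{disp}.

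\subsection{Lower bound}

Let the data be nonnegative, with $\phi_1\not\equiv0$. Fix $\tau\geq2$ and $\sigma\in[1,\frac\tau2]$, put $y=1/\sigma$, and consider
\begin{equation}
U=\int_{\bbR^3}\phi\,\exp(yx^1)\,d^3x\,.
\end{equation}
At time $\tau$ the solution is supported in a ball of radius $\tau+O(1)$. Integrating $\exp(yx^1)$ over this ball, we get
\begin{equation}\label{test}
|U(\tau)|\lesssim\tau\sigma^2\exp(y\tau)\|\phi\|_{L^\infty}\,,\qquad|U'(\tau)|\lesssim\tau\sigma^2\exp(y\tau)\|\phi'\|_{L^\infty}\,.
\end{equation}

On the other hand, $(a^2U')'=y^2a^2U$, with $U(0)\geq0$ and $U'(0)\gtrsim1$ uniformly in $y$. This equation preserves the nonnegativity of $(U,U')$. Hence $a^2U'$ is nondecreasing, and $U(\sigma)\gtrsim S(\sigma)-1\gtrsim S(\sigma)$. It also follows that $U\geq U(\sigma)z$ after time $\sigma$, where $z$ is the solution with $z(\sigma)=1$ and $z'(\sigma)=0$. The functions $Q_\pm=a(yz\pm z')$ satisfy
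\begin{equation}
Q_\pm'=\pm yQ_\pm+\dot a\,Q_\mp\,,\qquad Q_\pm(\sigma)=ya(\sigma)\,.
\end{equation}
Both therefore remain positive, and $Q_+'\geq yQ_+$. As $2yaz=Q_++Q_-$, we deduce that
\begin{equation}
a(\tilde\tau)U(\tilde\tau)\gtrsim a(\sigma)S(\sigma)\exp(y\tilde\tau)\qquad\text{for }\tilde\tau\geq\sigma\,.
\end{equation}
Integrating the equation for $U$ over $[\tau-\sigma,\tau]$, where $a\asymp a(\tau)$, we also find
\begin{equation}
a(\tau)U'(\tau)\gtrsim y\,a(\sigma)S(\sigma)\exp(y\tau)\,.
\end{equation}
Comparison with \eqref{test} gives
\begin{equation}
\|\phi\|_{L^\infty}\gtrsim\frac1t\,\frac{a(\sigma)S(\sigma)}{\sigma^2}\,,\qquad\|\phi'\|_{L^\infty}\gtrsim\frac1t\,\frac{a(\sigma)S(\sigma)}{\sigma^3}\,.
\end{equation}
By the doubling property, the maximum of $aS/\sigma^j$ over $[1,\frac\tau2]$ is comparable to $\Lambda_j(\tau)$. This completes the proof. \qed

\section{Open models: Proof of Theorem~\ref{thm3}}

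We treat the matter as a potential for the shifted wave equation on $\bbH^3$. As in John's work on Minkowski spacetime \cite{John}, we use the positivity of the fundamental solution in three dimensions.

\subsection{Background}

Let $\epsilon=\rho a^2=\dot a^2-1$. From \eqref{friedmann} we have
\begin{equation}
\epsilon'=-(1+3w)\dot a\,\epsilon\,,\qquad(\rho a^4)'=(1-3w)\dot a\,\rho a^4\,.
\end{equation}
Thus $\dot a\geq1$ is bounded, $\tau\to+\infty$, and $\epsilon$ decays exponentially in $\tau$. Moreover,
\begin{equation}
\epsilon(\tau+1)\asymp\epsilon(\tau)\,,\qquad\int_\tau^\infty\epsilon\,d\sigma\lesssim\epsilon(\tau)\,.
\end{equation}
Since $a'/a=\sqrt{1+\epsilon}$, we get $a\asymp t\asymp\exp\tau$. The time $\sqrt t$ then corresponds to the conformal time $\frac\tau2+O(1)$, and so the right-hand side of \eqref{open} is comparable to
\begin{equation}
\Theta(\tau)=\exp(-2\tau)\max_{0\leq\sigma\leq\tau/2}\epsilon(\sigma)\exp(2\sigma)\,.
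\end{equation}
We have $\Theta\asymp\rho(\sqrt t\,)$ if $w_1<\frac13$, and $\Theta\asymp t^{-2}$ if $w_0\geq\frac13$.

\subsection{Spherical means}

The function $\psi=a\phi$ satisfies
\begin{equation}\label{psi}
\psi''-(\Delta+1)\psi=V\psi\,,\qquad V=\frac{a''}a-1=\frac{1-3w}2\,\epsilon\,.
\end{equation}
Let $M_\tau f(x)$ be the mean of $f$ over the geodesic sphere of radius $\tau$ about $x$. Kirchhoff's formula on $\bbH^3$ (see \cite{KS,NR}) reads
\begin{align}
\psi(\tau)&=\psi_{\rm free}(\tau)+\int_0^\tau V(\sigma)\sinh(\tau-\sigma)M_{\tau-\sigma}\psi(\sigma)\,d\sigma\,,\label{kirchhoff}\\
\psi_{\rm free}(\tau)&=\partial_\tau\left[\sinh\tau\,M_\tau\psi(0)\right]+\sinh\tau\,M_\tau\psi'(0)\,.\nonumber
\end{align}
Fix an origin $o$, and let $r$ be the distance from $x$ to $o$. If $f$ is radial, the hyperbolic law of cosines gives
\begin{equation}\label{radial}
\sinh\tau\,M_\tau f(x)=\frac1{2\sinh r}\int_{|r-\tau|}^{r+\tau}f(\zeta)\sinh\zeta\,d\zeta\,.
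\end{equation}
Suppose that the data are supported in $\{r\leq r_0\}$. Then $\psi_{\rm free}$ vanishes unless $|\tau-r|\leq r_0$. Using $|\partial_\tau M_\tau f|\leq M_\tau|\nabla f|$ and applying \eqref{radial} to the indicator function of this ball, we find $|\psi_{\rm free}|\lesssim\exp(-r)$.

\subsection{Upper bound}

Let $Z(\tau,r)$ be the maximum of $\sinh r\,|\psi(\tau,\cdot)|$ over the sphere of radius $r$ about $o$. It vanishes for $r>\tau+r_0$. By \eqref{kirchhoff} and \eqref{radial},
\begin{equation}\label{Z}
Z(\tau,r)\lesssim\min(r,1)\,\mathbf 1_{\{|\tau-r|\leq r_0\}}+\int_0^\tau\epsilon(\sigma)\int_{|r-\tau+\sigma|}^{r+\tau-\sigma}Z(\sigma,\zeta)\,d\zeta\,d\sigma\,.
\end{equation}
For fixed $\sigma$ and $\zeta$, the values of $r$ that contribute form an interval of length at most $2\zeta$. Hence $I(\tau)=\int_0^\infty Z\,dr$ satisfies
\begin{equation}
I(\tau)\lesssim1+\int_0^\tau(\sigma+r_0)\,\epsilon(\sigma)I(\sigma)\,d\sigma\,.
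\end{equation}
Gr\"onwall's inequality shows that $I$ is bounded, and then \eqref{Z} shows that $Z$ is bounded.

The inner integral in \eqref{Z} runs over an interval of length at most $2r$, and so it is $O(\min(r,1))$. It vanishes unless $\sigma\geq\frac12(\tau-r-r_0)$. We conclude that
\begin{equation}
|\psi|\lesssim\exp(-r)\,\epsilon\left(\tfrac12\max(\tau-r,0)\right)\leq\exp(\tau)\,\Theta(\tau)\,,
\end{equation}
and therefore $|\phi|\lesssim\Theta$.

The same estimates hold for the solution $\Delta\phi$. By \eqref{psi}, we then have $|\psi''|\lesssim a\Theta$. Taylor's formula on $[\tau,\tau+1]$ gives $|\psi'|\lesssim a\Theta$. Since $\partial_t\phi=(\psi'-\dot a\psi)/a^2$, this proves \eqref{open}.

\subsection{Lower bound}

Let $\phi_0=0$, $\phi_1\geq0$ and $\phi_1\not\equiv0$. The integral $J=\int_{\bbH^3}\phi$ satisfies $(a^2J')'=0$, with $J(0)=0$ and $J'(0)>0$. Hence $J\gtrsim1$ for $\tau\geq1$. The support of $\phi$ has volume $O(t^2)$, and so $\|\phi\|_{L^\infty}\gtrsim t^{-2}$. This settles the case $w_0\geq\frac13$.

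If $w_1<\frac13$, then $V\asymp\epsilon>0$. Iterating the Volterra equation \eqref{kirchhoff} shows that $\psi\geq\psi_{\rm free}\geq0$. Choose $o$ and $\delta>0$ so that $\phi_1>0$ on $\{r\leq2\delta\}$. By \eqref{radial},
\begin{equation}
\psi_{\rm free}(\sigma,x)\gtrsim\frac1{\sinh r}\qquad\text{if }|r-\sigma|\leq\delta\text{ and }\sigma\geq2\delta\,.
\end{equation}
Inserting this in \eqref{kirchhoff} at the origin, we obtain for large $\tau$
\begin{equation}
\psi(\tau,o)\gtrsim\int_{\{|\tau-2\sigma|\leq\delta\}}\epsilon(\sigma)\,d\sigma\gtrsim\epsilon(\tau/2)\,.
\end{equation}
Thus $\phi(\tau,o)\gtrsim\exp(-\tau)\,\epsilon(\tau/2)\asymp\rho(\sqrt t\,)$, which completes the proof of \eqref{opensharp}. \qed

\appendix

\section{A resonant model}\label{app}

We show that the upper bound in Theorem~\ref{thm1} fails for some expanding models. The mechanism is the resonance studied for damped waves by Ghisi and Gobbino \cite{GG}.

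Fix a small $\eta>0$, and let $b=\sum_{j\geq1}b_j$, where $b_j\geq0$ is smooth, is supported in $[j,j+\eta/j]$, and has integral $1$. Define $m=\exp\int_0^\tau b$, $a=m^{1/(n-1)}$ and $t=1+\int_0^\tau a$. Then $m\asymp\exp\tau$, $a\asymp t$, $L\asymp S\asymp1$ and $R^2\asymp1+\tau$. Consequently,
\begin{equation}
a\Gamma\asymp(1+\tau)^{-1-\frac n4}\,,
\end{equation}
just as for $a=t$.

Write $u_0=A\cos\theta$ and $u_0'=-kA\sin\theta$, so that $A(0)=1$, $\theta(0)=0$ and
\begin{equation}
\theta'=k-\tfrac12b\sin2\theta\,,\qquad A'=-bA\sin^2\theta\,.
\end{equation}
Let $k=\pi+\delta$ and $\alpha=\theta-\pi\tau$. Then $\alpha'=\delta-\frac12b\sin2\alpha+bE$, where $|E|\leq\pi\eta/j$ on the support of $b_j$. As long as $|\alpha|\leq\frac12$ we have $\frac{\sin2\alpha}{2\alpha}\geq\frac12$, and so
\begin{equation}
|\alpha(\tau)|\leq\int_0^\tau\exp\left(-\frac12\int_\sigma^\tau b\right)\left(|\delta|+b|E|\right)d\sigma\leq C\left(|\delta|+\frac\eta{1+\tau}\right),
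\end{equation}
with $C$ an absolute constant. For small $\eta$ and $|\delta|$, this bound therefore holds for all $\tau$. It implies that $|\sin\theta|\lesssim|\delta|+1/j$ on the support of $b_j$, whence
\begin{equation}
-\log A(\tau)\lesssim1+\delta^2\tau\,.
\end{equation}
If $\tau$ is a large half-integer and $|\delta|\leq\tau^{-\frac12}$, then $|u_0'|=kA|\cos\alpha|\gtrsim1$. By \eqref{Nformula}, we have $aN\gtrsim\tau^{-\frac14}$ at these times, and so $N/\Gamma$ is unbounded. In particular, two models with comparable scale factors can have different decay rates.

\end{document}
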